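\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amssymb,mathtools,bm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\WRT}{WRT}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\e}{\bm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\tp}[1]{{}^t\!#1}

\begin{document}

\title[A short proof of the radial limit formula]
{A short proof of the Gukov--Pei--Putrov--Vafa radial limit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gukov--Pei--Putrov--Vafa attached $q$-series to negative definite plumbed
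$3$-manifolds and predicted that a linear combination of them tends to the
Witten--Reshetikhin--Turaev invariant at $e^{2\pi i/k}$. Murakami proved this with a
multivariable Euler--Maclaurin expansion and an induction over pruned trees. We give a
short proof that uses neither. The linear combination is a Gaussian integral of a finite
sum over colourings of the plumbing tree. Changing the signs of the colours on subtrees
shows that the colourings absent from the Witten--Reshetikhin--Turaev invariant make a
contribution that vanishes to order at least $\sum_v (2-\deg v)=2$.
\end{abstract}

\maketitle
\tableofcontents

% --------------------------------------------------------------------------
\section{Introduction} \label{sec:intro}
% --------------------------------------------------------------------------

The Witten--Reshetikhin--Turaev (WRT) invariants \cite{W,RT} of a $3$-manifold are
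defined at roots of unity. To study their asymptotics and modularity, one would like to
realise them as boundary values of $q$-series. Lawrence--Zagier \cite{LZ} did so for the
Poincar\'e homology sphere, and Hikami \cite{H} for Brieskorn homology spheres. For every
negative definite plumbed manifold, Gukov--Pei--Putrov--Vafa \cite{GPPV} constructed
candidate series, now called GPPV invariants or homological blocks, and conjectured a
radial limit formula for them.

The formula was established for Seifert homology spheres by Andersen--Misteg{\aa}rd
\cite{AM} and, through an identification made in \cite{AM}, by
Fuji--Iwaki--Murakami--Terashima \cite{FIMT}. Mori--Murakami \cite{MoM} treated
unimodular H-graphs, and Murakami treated a wider class in \cite{M22} and the general
case in \cite{M23}. The later papers \cite{M24,M25} build on \cite{M23}, and we know of
no other proof of the general case. The purpose of this paper is to give a simpler one.

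Let $\Gamma=(V,E,(w_v)_{v\in V})$ be a finite tree with integer weights whose linking
matrix $W$ is negative definite, and let $M(\Gamma)$ be the associated plumbed manifold.
Put $\delta\coloneqq(\deg v)_{v\in V}$, $\e(z)\coloneqq e^{2\pi i z}$ and
$\zeta_n\coloneqq\e(1/n)$. Fix an integer $k\ge2$, so that $\zeta_{2k}\neq\zeta_{2k}^{-1}$,
and normalise the WRT invariant by $\WRT_k(S^3)=1$. For $t>0$, we combine the GPPV
invariants $\widehat Z_b$ (Definition~\ref{dfn:GPPV}) into
\[
Z_k(t)\coloneqq
\sum_{\substack{a\in\Z^V/W(\Z^V),\\ b\in(2\Z^V+\delta)/2W(\Z^V)}}
\e\left(-k\,\tp{a}W^{-1}a-\tp{a}W^{-1}b\right)
\widehat Z_b(\zeta_k e^{-t};M(\Gamma)).
\]
As usual, at $q=\zeta_ke^{-t}$ a power $q^r$ with $r\in\Q$ means $\e(r/k)e^{-rt}$.

\begin{thm}[{Murakami \cite[Theorem 1.2]{M23}}] \label{thm:main}
The limit of $Z_k(t)$ as $t\to+0$ exists, and
\[
\WRT_k(M(\Gamma))
=\frac{1}{2(\zeta_{2k}-\zeta_{2k}^{-1})\sqrt{\abs{\det W}}}\,\lim_{t\to+0}Z_k(t).
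\]
\end{thm}

This is the conjectured formula \cite[(A.28)]{GPPV} with the limit taken outside the sum.
As in \cite{M23}, nothing is claimed about limits of the individual series $\widehat Z_b$.

We call $\mu\in(\Z/2k\Z)^V$ a \emph{colouring}, and we call it \emph{singular} if
$k\mid\mu_v$ for some $v$. The WRT invariant is a sum over the non-singular colourings.
Our proof has two steps.

\begin{enumerate}[leftmargin=*,labelsep=1em,label=\textbf{Step \Alph*},ref=Step~\Alph*]
\item \label{step:A}
We write $Z_k(s^2)$ exactly as the integral of $\varphi(sx)$ against a fixed Gaussian
along fixed contours. Here $\varphi$ is a sum over all colourings, and its singular terms
may have poles at the origin.
\item \label{step:B}
Given a singular colouring, we delete the vertices with $k\mid\mu_v$ and average over
$\mu\mapsto-\mu$ on each remaining component separately. Counting edges then shows that
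the singular terms of $\varphi(sx)$ add up to at most $s^2$ times a polynomial in $\abs{x}$.
Only the WRT sum survives as $s\to+0$.
\end{enumerate}

\ref{step:A} adapts known ideas. The use of Gauss sum reciprocity goes back to
\cite[Appendix A]{GPPV}, and the function $\varphi$ is Murakami's \cite{M23}. The integral
is the analogue of the one that Misteg{\aa}rd--Murakami \cite[Section 1.1]{MiM}, inspired
by \cite{GMP,AM}, obtained for the Costantino--Geer--Patureau-Mirand invariants; see also
\cite[Section 2.5]{GP}. In \cite{MiM} the integrand is holomorphic at the origin, so the
main difficulty of Theorem~\ref{thm:main} does not arise there.

Our contribution is \ref{step:B}. Murakami \cite[Section 4]{M23} already obtains a zero
from the symmetry $\mu_v\mapsto-\mu_v$ at a leaf and keeps track of total orders of
vanishing. He carries these orders through a sequence of pruned trees with rational
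weights, and then needs two further arguments to determine the Laurent terms of total
degree zero. We apply the symmetry to whole subtrees of the original graph, which disposes
of all singular colourings at once and leaves the limit in plain view. Moreover, our bound
holds on the entire contour and can simply be integrated. Hence we need no
Euler--Maclaurin formula, no asymptotic expansion and no formula for the coefficients of
$\widehat Z_b$. We quote only two identities for finite sums, namely the surgery formula for
$\WRT_k$ and reciprocity, and we use no result of \cite{M22,M23,MiM}.

Section~\ref{sec:prelim} recalls the definitions and these two identities.
Section~\ref{sec:integral} contains \ref{step:A}, and Section~\ref{sec:sign} contains
\ref{step:B}.

% --------------------------------------------------------------------------
\section{Preliminaries} \label{sec:prelim}
% --------------------------------------------------------------------------

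\subsection{Notation for trees}

The linking matrix $W$ is the symmetric matrix with
\begin{equation} \label{eq:W}
\tp{x}Wx=\sum_{v\in V}w_vx_v^2+2\sum_{\{u,v\}\in E}x_ux_v.
\end{equation}
For $U\subset V$, put $\chi(U)\coloneqq\sum_{v\in U}(2-\deg v)$. If $U$ is the vertex set of
a subtree and exactly $d$ edges join $U$ to $V\smallsetminus U$, then
$\sum_{v\in U}\deg v=2(\abs{U}-1)+d$. Hence
\begin{equation} \label{eq:chi}
\chi(U)=2-d,\qquad\text{and in particular}\qquad \chi(V)=2.
\end{equation}
We also put $F_v(z)\coloneqq(z-z^{-1})^{2-\deg v}$, $Q(x)\coloneqq-\tp{x}W^{-1}x$ and
\[
\Delta\coloneqq-\frac14\sum_{v\in V}(w_v+3),\qquad
c\coloneqq\frac{\zeta_8^{\abs{V}}\sqrt{\abs{\det W}}}{(2k)^{\abs{V}/2}},\qquad
\gamma(\mu)\coloneqq\e\left(\frac{\tp{\mu}W\mu}{4k}\right).
\]
The value $\gamma(\mu)$ depends only on $\mu\in\Z^V$ modulo $2k$. Finally, we partition the
colourings into the sets
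\[
A_S\coloneqq\bigl\{\mu\in(\Z/2k\Z)^V : k\mid\mu_v\text{ if and only if }v\in S\bigr\},
\qquad S\subset V.
\]

\subsection{The WRT invariants}

For a negative definite plumbing, the surgery formula takes the following form.

\begin{prop}[{\cite[(A.12)]{GPPV}}] \label{prop:WRT}
We have
\[
\WRT_k(M(\Gamma))
=\frac{c\,\e(\Delta/k)\,B}{2(\zeta_{2k}-\zeta_{2k}^{-1})\sqrt{\abs{\det W}}},
\qquad\text{where}\quad
B\coloneqq\sum_{\mu\in A_\emptyset}\gamma(\mu)\prod_{v\in V}F_v(\zeta_{2k}^{\mu_v}).
\]
\end{prop}

\subsection{The GPPV invariants}

We write $z^l\coloneqq\prod_{v\in V}z_v^{l_v}$.

\begin{dfn}[{\cite[(A.29)]{GPPV}}] \label{dfn:GPPV}
For $b\in(2\Z^V+\delta)/2W(\Z^V)$ and $0<\abs{q}<1$, set
\[
\widehat Z_b(q;M(\Gamma))\coloneqq
q^{\Delta}\;\mathrm{v.p.}\!\int_{\abs{z_v}=1,\,v\in V}
\Biggl(\,\sum_{l\in2W(\Z^V)+b}q^{Q(l)/4}z^l\Biggr)
\prod_{v\in V}F_v(z_v)\frac{dz_v}{2\pi i z_v}.
\]
In each variable, $\mathrm{v.p.}$ means the limit as $\eta\to+0$ of the average of the
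integrals over $\abs{z_v}=1+\eta$ and $\abs{z_v}=1-\eta$.
\end{dfn}

For each $\eps\in\{\pm1\}^V$ there is an absolutely convergent Laurent expansion
\begin{equation} \label{eq:Laurent}
\prod_{v\in V}F_v(z_v)=\sum_{l\in2\Z^V+\delta}F_l^\eps\,z^{-l}
\qquad\text{on }\bigl\{z\in(\bbC^\times)^V:\abs{z_v}^{\eps_v}<1\text{ for all }v\bigr\}.
\end{equation}
Only $l\in2\Z^V+\delta$ occur because $F_v(-z)=(-1)^{\deg v}F_v(z)$. The principal value
averages over one torus in each of these $2^{\abs{V}}$ domains. Integrating term by term
gives the absolutely convergent series
\begin{equation} \label{eq:series}
\widehat Z_b(q;M(\Gamma))
=\frac{q^\Delta}{2^{\abs{V}}}\sum_{\eps\in\{\pm1\}^V}\ \sum_{l\in2W(\Z^V)+b}F_l^\eps\,q^{Q(l)/4}.
\end{equation}

\subsection{Gauss sum reciprocity}

\begin{prop}[{\cite[Theorem 1]{DT}}] \label{prop:reciprocity}
For every $l\in\Z^V$,
\[
\sum_{a\in\Z^V/W(\Z^V)}\e\left(kQ\Bigl(a+\frac{l}{2k}\Bigr)\right)
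=c\sum_{\mu\in(\Z/2k\Z)^V}\gamma(\mu)\,\e\left(-\frac{\tp{\mu}\,l}{2k}\right).
\]
\end{prop}

This is the cited formula for the standard lattice $\Z^V$, the automorphism $W$ of signature
$-\abs{V}$, the modulus $2k$ and the shift $l/2k$, after the substitution $\mu\mapsto-\mu$.

% --------------------------------------------------------------------------
\section{A Gaussian integral for the GPPV invariants} \label{sec:integral}
% --------------------------------------------------------------------------

In this section we carry out \ref{step:A}. For $x\in\bbC^V$, define
\[
\rho(x)\coloneqq\frac{\sqrt{\abs{\det W}}}{\pi^{\abs{V}/2}}\exp(\tp{x}Wx),\qquad
\varphi(x)\coloneqq\sum_{\mu\in(\Z/2k\Z)^V}\gamma(\mu)
\prod_{v\in V}F_v(\zeta_{2k}^{\mu_v}e^{ix_v}).
\]
Since $W$ is negative definite, $\rho$ has Gaussian decay on every translate of $\R^V$. The
formula for the Fourier transform of a Gaussian, with the contour shifted by Cauchy's
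theorem, reads
\begin{equation} \label{eq:Gaussian}
\int_{\R^V+i\eps}\rho(x)\exp(-i\,\tp{\xi}x)\,dx=e^{-Q(\xi)/4}
\qquad(\xi\in\R^V,\ \eps\in\{\pm1\}^V).
\end{equation}

\begin{prop} \label{prop:integral}
For $s>0$ and $q=\zeta_ke^{-s^2}$,
\[
Z_k(s^2)=\frac{c\,q^\Delta}{2^{\abs{V}}}\sum_{\eps\in\{\pm1\}^V}
\int_{\R^V+i\eps}\rho(x)\varphi(sx)\,dx.
\]
\end{prop}

\begin{proof}
If $l\in2W(\Z^V)+b$, then $\tp{a}W^{-1}b\equiv\tp{a}W^{-1}l \pmod{\Z}$, and so
\[
\e\left(-k\,\tp{a}W^{-1}a-\tp{a}W^{-1}b\right)q^{Q(l)/4}
=\e\left(kQ\Bigl(a+\frac{l}{2k}\Bigr)\right)e^{-Q(sl)/4}.
\]
Thus \eqref{eq:series} and Proposition~\ref{prop:reciprocity} give
\[
Z_k(s^2)=\frac{c\,q^\Delta}{2^{\abs{V}}}\sum_{\eps}\sum_{\mu}\gamma(\mu)
\sum_{l\in2\Z^V+\delta}F_l^\eps\,\e\left(-\frac{\tp{\mu}\,l}{2k}\right)e^{-Q(sl)/4}.
\]
Put $z_v\coloneqq\zeta_{2k}^{\mu_v}e^{isx_v}$. By \eqref{eq:Gaussian} with $\xi=sl$, the
innermost sum is $\sum_l\int_{\R^V+i\eps}\rho(x)F_l^\eps z^{-l}\,dx$. On this contour
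$\abs{z_v}^{\eps_v}=e^{-s}<1$, so \eqref{eq:Laurent} applies, and
$\sum_l\abs{F_l^\eps z^{-l}}$ is finite and independent of $x$. By Fubini's theorem, the
innermost sum equals $\int_{\R^V+i\eps}\rho(x)\prod_vF_v(z_v)\,dx$, as required.
\end{proof}

% --------------------------------------------------------------------------
\section{Cancellation by sign changes on subtrees} \label{sec:sign}
% --------------------------------------------------------------------------

In this section we carry out \ref{step:B} and finish the proof.

\subsection{Main estimate}

From now on, $s$ ranges over $(0,1]$, and $x\in\bbC^V$ ranges over the points with
$\Imag x_v=\pm1$ for all $v$. In particular $\abs{x}\ge1$. For $m\in\Z$, we write
\[
g(s,x)=\calO(s^m)\qquad\text{if}\qquad \abs{g(s,x)}\le K\abs{x}^Ns^m
\]
for some constants $K,N$ independent of $s$ and $x$. Such bounds can be added and
multiplied in the usual way.

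\begin{prop} \label{prop:estimate}
We have $\varphi(sx)=B+\calO(s)$.
\end{prop}

We first deduce the main theorem from this estimate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On each contour $\R^V+i\eps$, the function $\rho$ has integral $1$ by \eqref{eq:Gaussian},
and $\abs{x}^N\abs{\rho(x)}$ is integrable for every $N$. Hence, by
Proposition~\ref{prop:estimate}, each integral in Proposition~\ref{prop:integral} differs
from $B$ by at most a constant times $s$. Therefore $Z_k(s^2)\to c\,\e(\Delta/k)B$ as
$s\to+0$, and Proposition~\ref{prop:WRT} gives the theorem.
\end{proof}

\subsection{A single vertex}

\begin{lem} \label{lem:vertex}
For $v\in V$ and $m\in\Z$,
\[
F_v(\zeta_{2k}^me^{isx_v})=
\begin{cases}
\calO(s^{2-\deg v})&\text{if }k\mid m,\\
F_v(\zeta_{2k}^m)+\calO(s)&\text{if }k\nmid m.
\end{cases}
\]
\end{lem}

\begin{proof}
The left-hand side is $h^{2-\deg v}$, where $h\coloneqq2i\sin(\pi m/k+sx_v)$. Put
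$h_0\coloneqq2i\sin(\pi m/k)$. The derivative of $\sin u$ is bounded on the strip
$\abs{\Imag u}\le1$, and $\abs{\sin u}\ge\sinh\abs{\Imag u}\ge\abs{\Imag u}$. Hence
\[
h-h_0=\calO(s),\qquad h^{-1}=\calO(s^{-1}).
\]
If $k\mid m$, then $h_0=0$, so $h^j=\calO(s^j)$ for every $j\in\Z$. If $k\nmid m$, then
$h_0\ne0$, and the identity
\[
h^{-1}=h_0^{-1}-h_0^{-1}(h-h_0)h^{-1}
\]
gives first $h^{-1}=\calO(1)$ and then, used again, $h^{-1}=h_0^{-1}+\calO(s)$. Thus
$h^j=h_0^j+\calO(s)$ for every $j\in\Z$.
\end{proof}

\subsection{The whole tree}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
For subsets $U,S\subset V$, put
\[
f_U(\mu)\coloneqq\prod_{v\in U}F_v(\zeta_{2k}^{\mu_v}e^{isx_v}),\qquad
\varphi_S\coloneqq\sum_{\mu\in A_S}\gamma(\mu)f_V(\mu),
\]
so that $\varphi(sx)=\sum_{S\subset V}\varphi_S$. Lemma~\ref{lem:vertex} gives
$\varphi_\emptyset=B+\calO(s)$. We now fix $S\neq\emptyset$ and show that
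$\varphi_S=\calO(s^2)$.

Let $C$ run over the vertex sets of the connected components of the forest obtained from
$\Gamma$ by deleting $S$. Changing the sign of $\mu_u$ for all $u$ in one component $C$
permutes $A_S$. It also preserves $\gamma(\mu)$. Indeed, the only terms of \eqref{eq:W}
that change belong to edges $\{u,v\}$ with $u\in C$ and $v\in S$, and each of them changes
by $-4\mu_u\mu_v\in4k\Z$. Averaging over these sign changes, one for each component, we get
\begin{equation} \label{eq:average}
\varphi_S=\sum_{\mu\in A_S}\gamma(\mu)\,f_S(\mu)\prod_C\frac{f_C(\mu)+f_C(-\mu)}{2}.
\end{equation}

Let $\mu\in A_S$. By Lemma~\ref{lem:vertex}, $f_S(\mu)=\calO(s^{\chi(S)})$. By the same lemma
and $F_v(z^{-1})=(-1)^{2-\deg v}F_v(z)$,
\begin{equation} \label{eq:component}
f_C(\mu)+f_C(-\mu)=\bigl(1+(-1)^{\chi(C)}\bigr)\prod_{v\in C}F_v(\zeta_{2k}^{\mu_v})+\calO(s).
\end{equation}
Since $\Gamma$ is connected and $S\ne\emptyset$, at least one edge leaves $C$, so
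$\chi(C)\le1$ by \eqref{eq:chi}. If $\chi(C)=1$, then \eqref{eq:component} is $\calO(s)$. If
$\chi(C)\le0$, we use only that it is $\calO(1)$. In both cases it is $\calO(s^{\chi(C)})$.
As $S$ and the components $C$ partition $V$, we conclude from \eqref{eq:average} and
\eqref{eq:chi} that
\[
\varphi_S=\calO\bigl(s^{\chi(S)+\sum_C\chi(C)}\bigr)=\calO(s^{\chi(V)})=\calO(s^2).\qedhere
\]
\end{proof}

% --------------------------------------------------------------------------
\end{document}
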